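\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{^{(r)}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title{\Large\bf Skew diffusion approximation of two-level and multi-level single server queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a single server queue whose inter-arrival distribution and service speed switch at thresholds of the queue length. For one threshold, Miyazawa found the heavy traffic limit of the stationary distribution when the two arrival rates nearly agree or the workloads are exponential, and conjectured that the same formula always holds. We disprove this conjecture and determine the correct limit, assuming uniformly integrable second moments and a regularity condition that holds, for example, for limiting distributions with densities. The jump of the limiting density at a threshold is governed by a Markov chain of residual times, and no finite number of moments determines it. For Poisson arrivals we compute it in closed form. We also prove that the scaled queue length process converges to a reflected skew diffusion, which answers the two open questions on the process limit of this model. Any finite number of levels is allowed.
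\end{abstract}

\section{Introduction}

Our subject is the 2-level $GI/G/1$ queue of Miyazawa \cite{M} and its multi-level version. The server works at speed $c_1$ while the queue length is at most a threshold, and at speed $c_2$ above it. At each arrival, the next inter-arrival time is drawn from one of two distributions, with means $1/\lambda_1$ and $1/\lambda_2$, according to the side of the threshold on which the queue then lies. The model was proposed for servers that save energy by slowing down.

Let the drifts be of order $r$, let the threshold be of order $1/r$, and scale the queue length by $r$. Theorem 3.1 of \cite{M} assumes bounded third moments, and equal inter-arrival variances when $\lambda_1=\lambda_2$. It shows that the limit of the stationary distribution has an exponential shape on each side of the threshold that retains mass. The masses of the two sides are found only if $\lambda_1\rr-\lambda_2\rr=O(r)$ or the workloads are exponential, and the resulting formula is conjectured to hold in general. Section 6.1 of \cite{M} poses two further problems: to prove the process limit when $\lambda_1=\lambda_2$, and to find it when $\lambda_1\ne\lambda_2$.

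Later work has treated a simpler model, in which a single renewal process of arrivals runs at a level-dependent speed. For that model Atar and Miyazawa \cite{AM} proved a process limit. Kobayashi, Miyazawa and Sakuma \cite{KMS1} obtained the stationary limit, which agrees with the conjectured formula, and they consider more general speeds in \cite{KMS2}. These papers leave the model of \cite{M} open. It is anticipated in \cite{AM} that its limit involves local times at the thresholds.

We obtain both limits for a model that contains those of \cite{M} and \cite{KMS1}. For the model of \cite{M}, the results are as follows.
\begin{itemize}
\item The third moments and the condition on the variances are unnecessary, and the conjectured formula is correct whenever $\lambda_1=\lambda_2$.
\item For $\lambda_1\ne\lambda_2$ the conjecture is false. Under a regularity condition, the ratio $c_2/c_1$ in the formula must be replaced by a constant $\kappa\in[0,\infty]$, which we identify. The exponential distribution is the only workload distribution for which the conjectured formula is always correct.
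\item The process limit is a reflected diffusion if $\lambda_1=\lambda_2$. Otherwise, under the same regularity condition, it is a reflected skew diffusion with skewness $(\kappa-1)/(\kappa+1)$.
\end{itemize}

The proof starts from the semimartingale decomposition of Daley and Miyazawa \cite{DM}, which is also the tool of \cite{AM}. We apply it to each level separately. This produces two boundary terms at each threshold, which are pathwise versions of the Palm quantities $\Delta_1\rr,\Delta_2\rr$ of \cite{M}. The main work is to find their ratio. Here we borrow an idea from the theory of locally perturbed and oscillating random walks. Such walks converge to skew Brownian motion, with a skewness given by an embedded chain near the interface; see Harrison and Shepp \cite{HS}, the martingale proof of Iksanov and Pilipenko \cite{IP}, and Peign\'e and Vo \cite{PV}. Chains of overshoots on the real line are studied in \cite{MV,V}. We cannot quote these results, because our overshoot is rescaled at the crossings and our walks vary with $r$.

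The paper has six sections. Section \ref{sec:frame} defines the model, and Section \ref{sec:seq} gives the assumptions and the results. Section \ref{sec:tools} develops the decomposition and the analysis of crossings. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:concl} records what remains open. Three proofs are deferred to the appendix.

\section{Framework for the multi-level $GI/G/1$ queue}\label{sec:frame}

Fix $K\ge2$ and integer thresholds $0=\ell_0<\ell_1<\dots<\ell_{K-1}$, and put $\ell_K=\infty$. The levels are $I_1=\{0,\dots,\ell_1\}$ and $I_i=\{n\in\mathbb Z:\ell_{i-1}<n\le\ell_i\}$ for $2\le i\le K$. The state at time $t$ is
\[
X(t)=(L(t),R_e(t),R_s(t))\in\mathbb Z_+\times(0,\infty)^2 .
\]
Its components are the queue length, the residual arrival clock and the residual workload. The paths are right-continuous and obey the following rules.
\begin{itemize}
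\item[(2.a)] While $L(t)\in I_i$, $R_e$ decreases at speed $a_i>0$ and $R_s$ decreases at speed $c_i>0$, except that $R_s$ is frozen while $L(t)=0$.
\item[(2.b)] When $R_e$ reaches $0$, an arrival increases $L$ by one. If the new value is in $I_i$, we say that the arrival lands in $I_i$, and $R_e$ is reset to a fresh copy of a positive random variable $T_{e,i}$.
\item[(2.c)] When $R_s$ reaches $0$, a departure decreases $L$ by one, and $R_s$ is reset to a fresh copy of a positive random variable $T_s$.
\item[(2.d)] If both reach $0$ together, the arrival is processed first.
\end{itemize}
Fresh copies are independent of the past. The model of \cite{M} is the case $K=2$, $a_1=a_2=1$. The model of \cite{KMS1} is the case in which all the $T_{e,i}$ have the same distribution.

Let $1\le j<K$. An \emph{up-crossing} of $\ell_j$ is an arrival that takes $L$ from $\ell_j$ to $\ell_j+1$. Its \emph{residual} $y\ge0$ is the current value of $R_s$. A \emph{down-crossing} is a departure that takes $L$ from $\ell_j+1$ to $\ell_j$. Its residual $x>0$ is the current value of $R_e$. Simultaneous events are counted separately, in the order (2.d).

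\section{A sequence of multi-level $GI/G/1$ queues}\label{sec:seq}

We index the queues by a sequence of values $r\downarrow0$ in $(0,1]$, with $K$ fixed.

\subsection{Assumptions}

Let $\lambda_i\rr=1/\E[T_{e,i}\rr]$ and $\mu\rr=1/\E[T_s\rr]$. Let $\sigma_{e,i}\rr$ and $\sigma_s\rr$ be the standard deviations of $T_{e,i}\rr$ and $T_s\rr$. We assume the following throughout.
\begin{itemize}
\item[(3.a)] The variables $(T_{e,i}\rr)^2$ and $(T_s\rr)^2$ are uniformly integrable.
\item[(3.b)] $\lambda_i\rr,\mu\rr,a_i\rr,c_i\rr$ converge to $\lambda_i,\mu,a_i,c_i\in(0,\infty)$, and $\sigma_{e,i}\rr,\sigma_s\rr$ converge to $\sigma_{e,i},\sigma_s$, where $\sigma_i^2\equiv\lambda_i^2\sigma_{e,i}^2+\mu^2\sigma_s^2>0$.
\item[(3.c)] $c_i\rr\mu\rr-a_i\rr\lambda_i\rr=r\mu b_i+o(r)$ for some $b_i\in\R$.
\item[(3.d)] $r\ell_j\rr\to\ell_j$, where $0=\ell_0<\ell_1<\dots<\ell_{K-1}<\ell_K=\infty$.
\end{itemize}
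From now on, constants without a superscript are these limits. Note that $a_i\lambda_i=c_i\mu$. For statements about stationary distributions we add one more assumption.
\begin{itemize}
\item[(3.e)] $b_K>0$, and each $X\rr(\cdot)$ is started from a stationary distribution.
\end{itemize}
As in \cite{M}, we thus take stationary versions as given. They need not be unique. We write $\nu\rr$ for the distribution of $rL\rr(0)$ and $\alpha_e\rr$ for the stationary arrival rate.

A threshold with $\lambda_j\ne\lambda_{j+1}$ is called \emph{regular} if the following three conditions hold.
\begin{itemize}
\item $T_{e,j}\rr,T_{e,j+1}\rr,T_s\rr$ converge in distribution to variables $T_{e,j},T_{e,j+1},T_s$, which we take to be independent.
\item At least one of $T_s$ and $T_{e,j+1}$ has no atoms.
\item For $i=j,j+1$, the law of $\mu T_s-\lambda_iT_{e,i}$ is spread out, that is, some convolution power of it has a nonzero absolutely continuous part.
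\end{itemize}
The last two conditions hold if $T_s$ has a density, or if $T_{e,j}$ and $T_{e,j+1}$ have densities. The masses of the levels will be identified under the next condition.
\begin{itemize}
\item[(3.f)] Every threshold with $\lambda_j\ne\lambda_{j+1}$ is regular.
\end{itemize}

\subsection{The crossing chain}

Fix a regular threshold $j$, and take independent copies $T_{e,i}(k)$ and $T_s(k)$ of the limiting variables. For $x,y\ge0$ and $n\ge1$, define
\begin{equation}\label{eq:G}
\begin{aligned}
G_n^+&=\mu y+\mu\sum_{k=1}^{n-1}T_s(k)-\lambda_{j+1}\sum_{k=1}^{n}T_{e,j+1}(k),& n^+&=\min\{n:G_n^+<0\},\\
G_n^-&=\lambda_jx+\lambda_j\sum_{k=1}^{n-1}T_{e,j}(k)-\mu\sum_{k=1}^{n}T_s(k),& n^-&=\min\{n:G_n^-\le0\}.
\end{aligned}
\end{equation}
These are random walks with centered, nondegenerate steps, so $n^\pm<\infty$ almost surely. Let $P^+(y,\cdot)$ be the law of $-G^+_{n^+}/\lambda_{j+1}$, and let $P^-(x,\cdot)$ be the law of $-G^-_{n^-}/\mu$. In the critically loaded queue, these kernels carry the residual at one crossing to the residual at the next.

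\begin{lemma}\label{lem:pi}
At a regular threshold, there is a unique pair of probability measures on $\R_+$ such that $\pi_s=\pi_eP^-$ and $\pi_e=\pi_sP^+$. The means $x_j^*$ of $\pi_e$ and $y_j^*$ of $\pi_s$ are finite, $x_j^*>0$, and the numbers
\begin{equation}\label{eq:Delta}
\Delta_j^+=\mu y_j^*+\lambda_{j+1}x_j^*-1,\qquad \Delta_j^-=\mu y_j^*+\lambda_jx_j^*-1
\end{equation}
are nonnegative and distinct.
\end{lemma}

The proof is in Appendix \ref{app:pi}. At a regular threshold we define
\begin{equation}\label{eq:q}
\kappa_j=\frac{\Delta_j^+}{\Delta_j^-}\in[0,\infty],\qquad q_j=\frac{\Delta_j^+-\Delta_j^-}{\Delta_j^++\Delta_j^-}\in[-1,1].
\end{equation}
If $\lambda_j=\lambda_{j+1}$, we put $\kappa_j=1$ and $q_j=0$. In both cases $q_j$ has the sign of $\lambda_{j+1}-\lambda_j$.

\subsection{Main results}

Put $v_i=\mu c_i\sigma_i^2$ and $\beta_i=2b_i/(c_i\sigma_i^2)$. Under (3.e), let $h_i$ be the probability density on $(\ell_{i-1},\ell_i)$ that is proportional to $e^{-\beta_iz}$.

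\begin{theorem}\label{thm:stat}
Assume (3.a)--(3.e).
\begin{itemize}
\item[(i)] The sequence $\nu\rr$ is tight. Every weak limit point has a density $h=\sum_{i=1}^KA_ih_i$ with $A_i\ge0$, and
\begin{equation}\label{eq:sign}
(\lambda_{j+1}-\lambda_j)\big(v_{j+1}h(\ell_j+)-v_jh(\ell_j-)\big)\ge0,\qquad 1\le j<K.
\end{equation}
Along the same subsequence, $\PP(L\rr(0)\in I_i\rr)\to A_i$ and $\alpha_e\rr\to\mu\sum_ic_iA_i$.
\item[(ii)] If (3.f) also holds, then
\begin{equation}\label{eq:jump}
(1-q_j)\,v_{j+1}h(\ell_j+)=(1+q_j)\,v_jh(\ell_j-),\qquad 1\le j<K.
\end{equation}
These equations determine $h$, so that $\nu\rr$ converges, unless $q_j=-1$ and $q_k=1$ for some $j<k$.
\item[(iii)] In particular, if $K=2$ and (3.f) holds, then $\nu\rr$ converges weakly to the distribution with density $A_1h_1+(1-A_1)h_2$, where
\begin{equation}\label{eq:A1}
A_1=\frac{w}{w+\kappa_1},\qquad
w=\begin{cases}2b_2\ell_1/(c_1\sigma_1^2),&b_1=0,\\ b_2(e^{\beta_1\ell_1}-1)/b_1,&b_1\ne0.\end{cases}
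\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The formula conjectured in \cite{M} is \eqref{eq:A1} with $c_2/c_1=\lambda_2/\lambda_1$ in place of $\kappa_1$. Part (i) gives $\PP(L\rr(0)=\ell_1\rr)\to0$, which was conjectured in Section 5 of \cite{M}. When all the $\lambda_i$ are equal, part (ii) gives the limit found in \cite{KMS1}.
\end{remark}

For the process limit, let $b(z)=\mu b_i$ and $\sigma(z)=\sqrt{v_i}$ for $z\in(\ell_{i-1},\ell_i]$, taking $i=1$ at $z=0$. Consider the equation
\begin{equation}\label{eq:SDE}
Z(t)=Z(0)-\int_0^tb(Z(u))\,du+\int_0^t\sigma(Z(u))\,dW(u)+Y(t)+\sum_{j=1}^{K-1}q_j\Lambda_j(t).
\end{equation}
A solution is a continuous semimartingale $Z\ge0$ on a filtered space carrying a standard Brownian motion $W$. The process $Y$ is continuous, adapted and nondecreasing, starts at $0$, and increases only when $Z=0$. The process $\Lambda_j$ is the symmetric local time of $Z$ at $\ell_j$, defined by
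\begin{equation}\label{eq:tanaka}
|Z(t)-\ell_j|=|Z(0)-\ell_j|+\int_0^t\mathrm{sgn}(Z(u)-\ell_j)\,dZ(u)+\Lambda_j(t),\qquad \mathrm{sgn}(0)=0.
\end{equation}
Equations of this type go back to \cite{HS,LG}.

\begin{theorem}\label{thm:proc}
Assume (3.a)--(3.d), (3.f), and
\begin{equation}\label{eq:init}
rX\rr(0)\Rightarrow(Z(0),0,0).
\end{equation}
Then $\{rL\rr(t/r^2);t\ge0\}$ converges weakly in the Skorokhod topology to a solution of \eqref{eq:SDE}, and this solution is unique in law.
\end{theorem}

For $K=2$ and $a_1=a_2=1$, this solves problem (a) of \cite[Section 6.1]{M}, and it solves problem (b) there for a regular threshold. (The coefficient $\sqrt{c_i}\,\mu\sigma_i$ printed in that section should read $\sqrt{c_i\mu}\,\sigma_i$.) We next evaluate $\kappa_j$.

\begin{proposition}\label{pro:kappa}
Let $j$ be a regular threshold, and put $\gamma=\lambda_{j+1}/\lambda_j\ne1$.
\begin{itemize}
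\item[(i)] $\kappa_j=\gamma$ if and only if $\mu y_j^*=1$. This holds if $T_s$ is exponential. It fails if $\E[T_s-u\mid T_s\ge u]<\E[T_s]$ for all $u>0$ with $\PP(T_s\ge u)>0$. It also fails if the reverse strict inequality holds for all such $u$.
\item[(ii)] If $T_{e,j}$ and $T_{e,j+1}$ are exponential, then
\begin{equation}\label{eq:MG1}
\kappa_j=1+\frac{2(\gamma-1)(\gamma-1+\psi(\gamma))}{\sigma_j^2\,\gamma^2\,\psi(\gamma)},\qquad \psi(\gamma)=\E[e^{-\gamma\mu T_s}].
\end{equation}
\item[(iii)] If $\mu T_s$, $\lambda_jT_{e,j}$ and $\lambda_{j+1}T_{e,j+1}$ are uniform on $[3/4,5/4]$, then $\kappa_j=\infty$ for $\gamma\ge5/3$, and $\kappa_j=0$ for $\gamma<1/5$.
\end{itemize}
\end{proposition}

By (i), when $\lambda_1\ne\lambda_2$ the conjectured formula fails for uniform workloads, and for Erlang or hyperexponential workloads that are not exponential, whatever the limiting arrival distributions are.

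\begin{corollary}\label{cor}
Consider the model of \cite{M}, that is, $K=2$ and $a_1\rr=a_2\rr=1$, under (3.a)--(3.e).
\begin{itemize}
\item[(i)] All the conclusions of \cite[Theorem 3.1]{M} hold without its third moment and variance conditions. The conjectured limit is correct if $\lambda_1=\lambda_2$, or if $T_s\rr$ converges in distribution to an exponential variable.
\item[(ii)] Fix the law of $T_s\rr=T_s$. The conjectured limit is correct for all choices of the other primitives if and only if $T_s$ is exponential.
\item[(iii)] For each $m\ge2$, there is a sequence that satisfies all the standing assumptions of \cite{M}, in which the first $m$ moments of $T_s\rr$ do not depend on $r$, and for which $\nu\rr$ does not converge.
\end{itemize}
\end{corollary}

The proposition and the corollary are proved in Appendices \ref{app:kappa} and \ref{app:cor}.

\begin{remark}\label{rem:ex}
Here is an explicit counterexample. Take $r=1/n$, $\ell_1\rr=n$, service speeds $c_1=1$ and $c_2=2$, and exponential inter-arrival times with rates $1$ and $2-r$. Let the workloads be Erlang with two phases and mean $1$. Then $\gamma=2$, $\psi(2)=1/4$, $\sigma_1^2=3/2$ and $w=4/3$. Hence $\kappa_1=8/3$, and $\PP(L\rr(0)\le n)\to1/3$. The conjectured value is $2/5$.
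\end{remark}

\section{Decomposition and crossings of the multi-level queue}\label{sec:tools}

We omit the superscript $(r)$ from processes but keep it on constants. For a process $F$, write $\wh F(t)=rF(t/r^2)$ and $\ol F(t)=r^2F(t/r^2)$. A sequence of processes is $C$-tight if it is tight and all its limit points are continuous. Estimates are for small $r$, and $C$ denotes a constant independent of $r$ and $t$.

Put $\wt\lambda_i\rr=c_i\rr\mu\rr/a_i\rr$, which tends to $\lambda_i$. By (3.a), every subsequential weak limit of a clock variable has the limiting mean and variance. Hence there is $\delta>0$ such that
\begin{equation}\label{eq:nondeg}
\PP(T_{e,i}\rr>\delta)\ge\delta,\quad \PP(T_s\rr>\delta)\ge\delta,\quad
\PP\big(\pm(\mu\rr T_s\rr-\wt\lambda_i\rr T_{e,i}\rr)>\delta\big)\ge\delta .
\end{equation}

\subsection{Decomposition by levels}

Let $N_{e,i}(t)$ and $N_{s,i}(t)$ count the arrivals and the departures in $(0,t]$ that land in level $i$. We may take the clocks drawn at these events from $2K$ independent i.i.d.\ sequences $T_{e,i}\rr(n)$ and $T_{s,i}\rr(n)$. Define
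\begin{align*}
Q_i(t)&=(L(t)\wedge\ell_i\rr-\ell_{i-1}\rr)^+,\qquad H_i(t)=\int_0^t1(L(u)\in I_i\rr)\,du,\\
\varepsilon_i(t)&=\big(\mu\rr R_s(t)-\lambda_i\rr R_e(t)\big)1(L(t)\in I_i\rr),\\
M_i(t)&=\sum_{n\le N_{e,i}(t)}\big(1-\lambda_i\rr T_{e,i}\rr(n)\big)+\sum_{n\le N_{s,i}(t)}\big(\mu\rr T_{s,i}\rr(n)-1\big).
\end{align*}
Let $N_j(t)$ count the down-crossings of $\ell_j\rr$ in $(0,t]$. Let $\Gamma_{e,j}(t)$ and $\Gamma_{s,j}(t)$ be the sums of the residuals at its down-crossings and up-crossings in $(0,t]$, respectively. For $1\le j<K$, put
\begin{equation}\label{eq:D}
D_j^+=\mu\rr\Gamma_{s,j}+\lambda_{j+1}\rr\Gamma_{e,j}-N_j,\qquad D_j^-=\mu\rr\Gamma_{s,j}+\lambda_j\rr\Gamma_{e,j}-N_j .
\end{equation}
Also put $D_0^+(t)=c_1\rr\mu\rr\int_0^t1(L(u)=0)\,du$ and $D_K^-=0$.

\begin{lemma}\label{lem:dec}
For $1\le i\le K$,
\begin{equation}\label{eq:dec}
Q_i+\varepsilon_i=Q_i(0)+\varepsilon_i(0)-(c_i\rr\mu\rr-a_i\rr\lambda_i\rr)H_i+M_i+D_{i-1}^+-D_i^-.
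\end{equation}
\end{lemma}

\begin{proof}
Between events, the two sides have the same derivative by (2.a). At an event inside level $i$, the left side jumps by the new term of $M_i$. The other events that affect the left side are listed below, with $T$ the newly drawn clock.
\[
\begin{array}{ll}
\text{event}&\text{jump of }Q_i+\varepsilon_i\\ \hline
\text{up-crossing of }\ell_{i-1}\rr&(1-\lambda_i\rr T)+\mu\rr y\\
\text{down-crossing of }\ell_{i-1}\rr&\lambda_i\rr x-1\\
\text{up-crossing of }\ell_i\rr&-\mu\rr y\\
\text{down-crossing of }\ell_i\rr&(\mu\rr T-1)-(\lambda_i\rr x-1)
\end{array}
\]
In each case the right side has the same jump.
\end{proof}

Let $R^*(t)=\sup_{u\le t}(R_e(u)\vee R_s(u))$. It bounds all the residuals up to time $t$.

\begin{lemma}\label{lem:mart}
The following hold for arbitrary initial states. Here $N$ is any one of the $N_{e,i}$ and $N_{s,i}$.
\begin{itemize}
\item[(i)] $\E[N(t)^2]\le C(1+t)^2$, and $\ol N$ and $\wh M_i$ are $C$-tight.
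\item[(ii)] $\wh M_i$ is a martingale with $\langle\wh M_i\rangle=(\lambda_i\rr\sigma_{e,i}\rr)^2\,\ol N_{e,i}+(\mu\rr\sigma_s\rr)^2\,\ol N_{s,i}$. Moreover $\E[\sup_{u\le t}\wh M_i(u)^2]\le C(1+t)$, and $\wh M_i(t)^2$ is uniformly integrable in $r$ for each $t$.
\item[(iii)] $\wh R^*(t)-\wh R^*(0)\to0$ in $L^2$ for each $t$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $T(n)$ be the clocks drawn at the points of $N$. Those with $N(s)<n<N(t)$ are used up during disjoint parts of $(s,t]$, so their sum is at most $C(t-s)$. By \eqref{eq:nondeg}, $N(t)$ is therefore dominated by a negative binomial variable, which gives the moment bound. The functional law of large numbers gives $\ol N(t)-\ol N(s)\le C(t-s)+o(1)$ in probability, uniformly on compact sets. Thus $\ol N$ is $C$-tight. Donsker's theorem applies to the two sums in $M_i$, since (3.a) implies the Lindeberg condition. A random time change then shows that $\wh M_i$ is $C$-tight.

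(ii) The time, type and landing level of each event are determined by the initial state and the earlier draws. The term that the event adds to $M_i$ is conditionally centered given these, with the variance displayed. This gives the martingale property and the bracket, as in \cite{AM}. The maximal bound is Doob's inequality.

For uniform integrability, use (3.a) to split each term into a bounded centered part and a centered part of variance at most $\epsilon$. The first parts contribute to $\wh M_i(t)$ a variable with bounded fourth moment, by Burkholder's inequality and (i). The second parts contribute a variable with second moment at most $C\epsilon(1+t)$.

(iii) For every $\epsilon>0$, Wald's identity gives
\[
\E\Big[\max_{n\le N(t/r^2)}(rT(n))^2\Big]\le\epsilon^2+C(1+t)\,\E[T(1)^2;\,rT(1)>\epsilon].
\]
The last term tends to $0$ by (3.a).
\end{proof}

\begin{lemma}\label{lem:tight}
Under \eqref{eq:init}, $\wh L$ and all the $\wh D_j^\pm$ are $C$-tight.
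\end{lemma}

\begin{proof}
By Lemmas \ref{lem:dec} and \ref{lem:mart}, $\wh Q_i=F_i+\wh D_{i-1}^+-\wh D_i^-$, where $F_i$ is $C$-tight. Let $B$ consist of $0$ and the points $\ell_j\rr,\ell_j\rr+1$ for $1\le j<K$. While $L$ avoids $B$, it stays in one level and no $D_j^\pm$ changes. The increments of $\wh L$ are then those of a single $F_i$.

The process $L$ has unit jumps. If it moves a distance $n$, it must therefore traverse, without leaving it, an interval of length at least $n/(2K)-2$ that is disjoint from $B$. So the moduli of continuity on $[0,t]$ satisfy
\[
\omega(\wh L,\eta)\le2K\max_i\omega(F_i,\eta)+4Kr .
\]
Hence $\wh L$ is $C$-tight, and so is each $\wh D_{i-1}^+-\wh D_i^-$.

Let $i<K$. If $\omega(\wh L,\eta)<(\ell_i-\ell_{i-1})/2$, then at most one of $\wh D_{i-1}^+$ and $\wh D_i^-$ changes during any interval of length $\eta$. Both start at $0$, so each of them is $C$-tight. For $i=K$, recall that $D_K^-=0$.
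\end{proof}

\subsection{Residuals at successive crossings}

Fix a threshold $j$. An \emph{excursion} is the period from one crossing of $\ell_j\rr$ to the next. The clock drawn at a crossing belongs to the excursion that begins there. An excursion is \emph{short} if it ends, and $L$ neither reaches $0$ nor crosses another threshold during it. Otherwise it is \emph{long}.

Consider a short excursion that begins at an up-crossing with residual $y$. Measured from that crossing, the $n$-th departure and the $n$-th arrival are scheduled at
\[
\frac{y+\sum_{k<n}T_s\rr(k)}{c_{j+1}\rr}\qquad\text{and}\qquad\frac{\sum_{k\le n}T_{e,j+1}\rr(k)}{a_{j+1}\rr}.
\]
By (2.d), the excursion ends at the first $n$ for which the departure is strictly earlier. Similarly, a short excursion that begins at a down-crossing ends at the first $n$ for which the $n$-th arrival is not later than the $n$-th departure.

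It follows that, on a short excursion, the final residual is given exactly by the construction in \eqref{eq:G}, with $\mu\rr$, $\wt\lambda_i\rr$ and the clocks of the $r$-th queue in place of their limits. Let $P_r^\pm(z,\cdot)$ be the law of the final residual when the initial one is $z$, where the final residual is replaced by $1$ if the excursion is long.

\begin{lemma}\label{lem:over}
There is a function $\epsilon(A)$, tending to $0$ as $A\to\infty$, such that
\begin{equation}\label{eq:over}
\int_{(A,\infty)}z'\,P_r^\pm(z,dz')\le\epsilon(A)(1+z),\qquad z\ge0,\ A\ge1 .
\end{equation}
Consequently $\int z'P_r^\pm(z,dz')\le C+z/2$. At a regular threshold, the same bounds hold for $P^\pm$.
\end{lemma}

\begin{proof}
Let $\xi$ be a step of the walk in question, and let $S_n$ be the walk with these steps started at $0$. Let $U^\uparrow(u)$ and $U^\downarrow(u)$ be the expected numbers of weak ascending and weak descending ladder epochs $n\ge0$ with $|S_n|\le u$. By \eqref{eq:nondeg}, both are at most $C(1+u)$, whatever the sign of $\E[\xi]$.

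Split a path at the first time of its minimum, and reverse the order of the later steps. For $g,u\ge0$, this gives
\[
\sum_{n\ge0}\PP\Big(g+\min_{k\le n}S_k\ge0,\ g+S_n\le u\Big)\le U^\downarrow(g)\,U^\uparrow(u)\le C(1+g)(1+u).
\]
When a step $\xi$ stops the walk, both the preceding position and the overshoot $O=|G^\pm_{n^\pm}|$ are at most $|\xi|$. So, given $n^\pm>1$ and $G_1^\pm=g$,
\[
\E[O;\,O>A,\ n^\pm<\infty]\le C(1+g)\,\E\big[|\xi|(1+|\xi|);\,|\xi|>A\big].
\]
We have $g\le Cz$. If $n^\pm=1$, then $O$ is at most a constant times one clock. Now (3.a) gives \eqref{eq:over}. For the second bound, choose $A$ with $\epsilon(A)\le1/2$.
\end{proof}

Let $x_1,y_1,x_2,y_2,\dots$ be the Markov chain in which $y_k$ is drawn from $P_r^-(x_k,\cdot)$ and $x_{k+1}$ is drawn from $P_r^+(y_k,\cdot)$.

\begin{lemma}\label{lem:lln}
Fix $s>0$, put $n=\lceil s/r\rceil$, and let $x_1=o(1/r)$ be deterministic.
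\begin{itemize}
\item[(i)] $\limsup_{r\downarrow0}\E[n^{-1}\sum_{k\le n}(x_k+y_k)]\le C_0$, where $C_0$ depends on neither $s$ nor $x_1$.
\item[(ii)] At a regular threshold, $n^{-1}\sum_{k\le n}x_k\to x_j^*$ and $n^{-1}\sum_{k\le n}y_k\to y_j^*$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{lem:over} gives $\E[x_k+y_k]\le C+2^{2-k}x_1$, which proves (i).

For (ii), we first show that the kernels converge. Let $E^\pm$ be the countable set of initial residuals for which $\PP(G_m^\pm=0)>0$ for some $m$. Suppose that $z_r\to z\notin E^\pm$, and couple the clocks so that they converge almost surely. Then the stopping index of the $r$-th walk eventually equals $n^\pm$. The excursion is eventually short, because the widths of the levels diverge. Hence
\begin{equation}\label{eq:kernel}
P_r^\pm(z_r,\cdot)\Rightarrow P^\pm(z,\cdot).
\end{equation}

Let $\pi_e\rr$ and $\pi_s\rr$ be the empirical distributions of $x_1,\dots,x_n$ and of $y_1,\dots,y_n$. By (i), they are tight as random probability measures. For bounded continuous $f$, orthogonality of martingale differences gives
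\[
\pi_s\rr(f)-\pi_e\rr(P_r^-f)\to0,\qquad\pi_e\rr(f)-\pi_s\rr(P_r^+f)\to0\qquad\text{in }L^2 .
\]
Pass to a subsequence and use Skorokhod's representation. We may then assume that, almost surely, $(\pi_e\rr,\pi_s\rr)$ converges to a pair $(\pi_e',\pi_s')$, and both differences vanish for all $f$ in a countable determining class.

Suppose that $T_s$ has no atoms. Then $E^-$ is empty, and no $P^-(x,\cdot)$ has atoms. By \eqref{eq:kernel} and the extended continuous mapping theorem, $\pi_s'=\pi_e'P^-$. Therefore $\pi_s'(E^+)=0$, and the same theorem gives $\pi_e'=\pi_s'P^+$. If instead $T_{e,j+1}$ has no atoms, we argue in the opposite order. In either case every limit is an invariant pair. In particular, an invariant pair exists.

By the uniqueness in Lemma \ref{lem:pi}, the empirical distributions converge in probability to $(\pi_e,\pi_s)$. By \eqref{eq:over} and (i), the terms larger than $A$ contribute at most $C\epsilon(A)+o(1)$ to the expected averages. So the means converge as well.
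\end{proof}

\subsection{The ratio of the boundary terms}

\begin{lemma}\label{lem:ratio}
Assume \eqref{eq:init}, and fix $t$ and $1\le j<K$. Then $\wh N_j(t)$, $\wh\Gamma_{e,j}(t)$ and $\wh\Gamma_{s,j}(t)$ are tight. If $\lambda_j=\lambda_{j+1}$ or the threshold is regular, then
\begin{equation}\label{eq:ratio}
(1-q_j)\wh D_j^+(t)-(1+q_j)\wh D_j^-(t)\to0\quad\text{in probability}.
\end{equation}
\end{lemma}

\begin{proof}
We consider only events up to time $t/r^2$, and proceed in three steps.

\medskip\noindent(\textbf{Step 1}) We reduce the residuals to the chain of Lemma \ref{lem:lln}. The long excursions divide the crossings of $\ell_j\rr$ into blocks. During a completed long excursion, $\wh L$ moves by at least $\frac12\min_{i<K}(\ell_i-\ell_{i-1})$. By Lemma \ref{lem:tight}, the number $J$ of blocks is therefore tight.

From the first down-crossing of a block onwards, its residuals form an initial segment of a copy of the chain $x_1,y_1,\dots$. We continue this copy with auxiliary randomness after the block ends. At most one residual of the block precedes $x_1$. That residual and $x_1$ are both at most $R^*(t/r^2)$, and $\wh R^*(t)\to0$ in probability.

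Lemma \ref{lem:lln} holds for every sequence of starting points of order $o(1/r)$. By conditioning on $x_1$, part (ii) of that lemma thus applies to each of the first $m$ blocks, for fixed $m$. So does the following consequence of part (i):
\begin{equation}\label{eq:markov}
\limsup_{r\downarrow0}\PP\Big(\frac1n\sum_{k\le n}(x_k+y_k)>A\Big)\le\frac{C_0}{A},\qquad n=\lceil s/r\rceil .
\end{equation}

\noindent(\textbf{Step 2}) We bound the number of crossings with small residuals. Put $U=L+\sum_i\varepsilon_i$ and $M=\sum_iM_i$. Summing \eqref{eq:dec} gives $U=U(0)+M+V$, where
\[
V=-\sum_i(c_i\rr\mu\rr-a_i\rr\lambda_i\rr)H_i+D_0^++\sum_{k=1}^{K-1}(D_k^+-D_k^-).
\]
Each summand is monotone, since $D_k^+-D_k^-=(\lambda_{k+1}\rr-\lambda_k\rr)\Gamma_{e,k}$. Let $\|V\|$ be the total variation of $V$ on $[0,t/r^2]$. By Lemma \ref{lem:tight}, $r\|V\|$ is tight.

At the $k$-th event, apply the jump of $V$ first, and call the resulting value $u_k$. Then apply the jump $\eta_k$ of $M$. Let $\phi(u)=(1+(u-\ell_j\rr)^2)^{1/2}$ and
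\[
B_k=\phi(u_k+\eta_k)-\phi(u_k)-\phi'(u_k)\eta_k .
\]
The function $\phi$ is convex and $|\phi'|\le1$. Hence $B_k\ge0$, and
\[
\sum_kB_k\le|U(t/r^2)-U(0)|+\|V\|+\Big|\sum_k\phi'(u_k)\eta_k\Big| .
\]
The last sum is a martingale transform with second moment at most $C(1+t)/r^2$. So $r\sum_kB_k$ is tight.

At an up-crossing of $\ell_j\rr$, we have $u_k=\ell_j\rr+\mu\rr y$, and $\eta_k$ is a copy of $1-\lambda_{j+1}\rr T_{e,j+1}\rr$. At a down-crossing, $u_k=\ell_j\rr+1-\lambda_j\rr x$, and $\eta_k$ is a copy of $\mu\rr T_s\rr-1$. Since $\sigma_{j+1}>0$, there is $\delta'>0$ such that $\PP(|\eta_k|\ge\delta')\ge\delta'$ for one fixed type of crossing and all small $r$.

Let $N^A$ count the crossings of that type with residual at most $A$. At each of them, strict convexity gives $B_k\ge c_A1(|\eta_k|\ge\delta')$, where $c_A>0$ does not depend on $r$. These crossings are selected before $\eta_k$ is drawn, so their $\eta_k$ form an initial segment of an i.i.d.\ sequence. The weak law of large numbers gives
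\[
\PP(rN^A\ge s)\le\PP\Big(r\sum_kB_k\ge c_A\delta's/2\Big)+o(1).
\]
Thus $rN^A$ is tight for every $A$.

\medskip\noindent(\textbf{Step 3}) We combine the two steps. Suppose that $J\le m$ and $\wh N_j(t)>2ms$. For small $r$, some block then contains $n=\lceil s/r\rceil$ complete pairs $(x_k,y_k)$. Unless the average of $x_k+y_k$ over $k\le n$ exceeds $A/2$, at least half of these pairs have $x_k+y_k\le A$. By \eqref{eq:markov},
\[
\limsup_{r\downarrow0}\PP(\wh N_j(t)>2ms)\le\limsup_{r\downarrow0}\big[\PP(J>m)+\PP(rN^A\ge s/2)\big]+\frac{2mC_0}{A}.
\]
Choose $m$, then $A$, then $s$ large. This shows that $\wh N_j(t)$ is tight. Applying \eqref{eq:markov} to each block, we see that $\wh\Gamma_{e,j}(t)$ and $\wh\Gamma_{s,j}(t)$ are tight too.

If $\lambda_j=\lambda_{j+1}$, then $\wh D_j^+(t)-\wh D_j^-(t)=(\lambda_{j+1}\rr-\lambda_j\rr)\wh\Gamma_{e,j}(t)\to0$ in probability, which is \eqref{eq:ratio}.

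Now let the threshold be regular. The partial sums of the $x_k$ are monotone, so Lemma \ref{lem:lln}(ii) gives $\max_{n\le s/r}r|\sum_{k\le n}(x_k-x_j^*)|\to0$ in probability. The same holds for the $y_k$. Summing over the blocks, we get
\[
\wh\Gamma_{e,j}(t)-x_j^*\wh N_j(t)\to0,\qquad\wh\Gamma_{s,j}(t)-y_j^*\wh N_j(t)\to0
\]
in probability. By \eqref{eq:Delta} and \eqref{eq:D}, $\wh D_j^\pm(t)-\Delta_j^\pm\wh N_j(t)\to0$. Since $(1-q_j)\Delta_j^+=(1+q_j)\Delta_j^-$, \eqref{eq:ratio} follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:stat} and \ref{thm:proc}}\label{sec:proof}

We divide the argument into three propositions. The first describes the limit points without using (3.f).

\begin{proposition}\label{pro:limit}
Assume \eqref{eq:init}. Let $(Z,\wt M_i,\wt H_i,Y_j^\pm)$ be a joint limit point of $(\wh L,\wh M_i,\ol H_i,\wh D_j^\pm)$, and put $Z_i=(Z\wedge\ell_i-\ell_{i-1})^+$. Then $Z$ spends zero time at $\ell_0,\dots,\ell_{K-1}$, and there is a Brownian motion $W$ such that
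\begin{equation}\label{eq:Zi}
dZ_i=1(\ell_{i-1}<Z<\ell_i)\big(-\mu b_i\,dt+\sqrt{v_i}\,dW\big)+dY_{i-1}^+-dY_i^- .
\end{equation}
Each $Y_j^\pm$ is continuous and of locally finite variation, and $dY_j^\pm$ is carried by $\{Z=\ell_j\}$. The processes $Y_0^+$ and $(\lambda_{j+1}-\lambda_j)(Y_j^+-Y_j^-)$ are nondecreasing. Under (3.f),
\begin{equation}\label{eq:Yratio}
(1-q_j)Y_j^+=(1+q_j)Y_j^-,\qquad1\le j<K,
\end{equation}
and $Z$ solves \eqref{eq:SDE}.
\end{proposition}

\begin{proposition}\label{pro:unique}
For any $q_1,\dots,q_{K-1}\in[-1,1]$, the law of a solution of \eqref{eq:SDE} is determined by the law of $Z(0)$.
\end{proposition}

\begin{proposition}\label{pro:stight}
Under (3.a)--(3.e), $\E[R_e(0)+R_s(0)]\le C$, and the sequence $\nu\rr$ is tight.
\end{proposition}

Theorem \ref{thm:proc} follows from Lemmas \ref{lem:mart} and \ref{lem:tight} and the first two propositions. Theorem \ref{thm:stat} is derived in Section \ref{sec:final}.

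\subsection{Proof of Proposition \ref{pro:limit}}

By Lemma \ref{lem:ratio}, the total variations of the $\wh D_j^\pm$ on bounded intervals are tight. Total variation is lower semicontinuous, so each $Y_j^\pm$ has locally finite variation. The process $\wh D_j^\pm$ changes only when $\wh L$ is within $o(1)$ of $\ell_j$. Hence $dY_j^\pm$ is carried by $\{Z=\ell_j\}$. The monotonicity statements follow from \eqref{eq:D} and the definition of $D_0^+$.

We next identify the brackets. Following the two clocks within level $i$ gives
\begin{align*}
\big[R_e1(L\in I_i\rr)\big]_0^t&=\sum_{n\le N_{e,i}(t)}T_{e,i}\rr(n)-a_i\rr H_i(t)+\Gamma_{e,i}(t)-\Gamma_{e,i-1}(t),\\
\big[R_s1(L\in I_i\rr)\big]_0^t&=\sum_{n\le N_{s,i}(t)}T_{s,i}\rr(n)-c_i\rr H_i(t)+\Gamma_{s,i-1}(t)-\Gamma_{s,i}(t).
\end{align*}
Here $\Gamma_{s,0}=D_0^+/\mu\rr$, and the other undefined terms are zero. Evaluate these identities at $t/r^2$ and multiply by $r^2$. The left sides and the $\Gamma$ terms vanish in probability. By the law of large numbers and $a_i\lambda_i=c_i\mu$,
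\begin{equation}\label{eq:fluid}
\ol N_{e,i}(t)-c_i\mu\ol H_i(t)\to0,\qquad\ol N_{s,i}(t)-c_i\mu\ol H_i(t)\to0 .
\end{equation}
These limits hold in $L^1$ by Lemma \ref{lem:mart}(i). Thus $\langle\wh M_i\rangle(t)-v_i\ol H_i(t)\to0$ in $L^1$.

By the uniform integrability in Lemma \ref{lem:mart}(ii), both $\wt M_i$ and $\wt M_i^2-v_i\wt H_i$ are martingales in the filtration of the limit processes. Taking limits in \eqref{eq:dec} gives
\[
Z_i=Z_i(0)-\mu b_i\wt H_i+\wt M_i+Y_{i-1}^+-Y_i^- .
\]
So $Z_i$ is a continuous semimartingale with bracket $v_i\wt H_i$.

By the occupation times formula \cite[Section VI.1]{RY}, $d\wt H_i$ does not charge the set where $Z_i$ equals $0$ or $\ell_i-\ell_{i-1}$. It is therefore carried by $\{\ell_{i-1}<Z<\ell_i\}$. These sets are disjoint, and $\sum_i\wt H_i(t)=t$. Hence
\[
d\wt H_i=1(\ell_{i-1}<Z<\ell_i)\,dt ,
\]
and $Z$ spends zero time at $\ell_0,\dots,\ell_{K-1}$. The brackets of the $\wt M_i$ are carried by disjoint sets, so these martingales are orthogonal. By L\'evy's theorem, $W=\sum_iv_i^{-1/2}\wt M_i$ is a Brownian motion, and \eqref{eq:Zi} holds.

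Now assume (3.f). Then \eqref{eq:Yratio} follows from \eqref{eq:ratio}. We have
\[
Z=\sum_iZ_i,\qquad|Z-\ell_j|=\ell_j-\sum_{i\le j}Z_i+\sum_{i>j}Z_i .
\]
Substituting \eqref{eq:Zi} and comparing with \eqref{eq:tanaka}, we find that $\Lambda_j=Y_j^++Y_j^-$. So \eqref{eq:Yratio} says that $Y_j^+-Y_j^-=q_j\Lambda_j$. Summing \eqref{eq:Zi} over $i$ gives \eqref{eq:SDE}, with $Y=Y_0^+$. \qed

\subsection{Proof of Proposition \ref{pro:unique}}

We use the standard resolvent argument, which also covers $q_j=\pm1$. Let $\mathcal D$ be the set of bounded continuous functions $f$ on $\R_+$ that are $C^2$ with bounded derivatives on the closure of each $(\ell_{i-1},\ell_i)$, and that satisfy
\begin{equation}\label{eq:dom}
f'(0)=0,\qquad(1+q_j)f'(\ell_j+)=(1-q_j)f'(\ell_j-),\quad1\le j<K.
\end{equation}
Put $\mathcal Gf=\frac12\sigma^2f''-bf'$ away from the thresholds.

Any solution spends zero time at the thresholds, by the occupation times formula. In the symmetric It\^o--Tanaka formula \cite[Section VI.1]{RY} for $f(Z)$, the coefficient of $d\Lambda_j$ is
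\[
\tfrac12q_j\big(f'(\ell_j+)+f'(\ell_j-)\big)+\tfrac12\big(f'(\ell_j+)-f'(\ell_j-)\big),
\]
and that of $dY$ is $f'(0)$. Both vanish for $f\in\mathcal D$. So $f(Z(t))-\int_0^t\mathcal Gf(Z(u))\,du$ is a martingale.

We claim that, for $\theta>0$ and bounded continuous $g$, the equation $\theta f-\mathcal Gf=g$ has a solution in $\mathcal D$. On each level, the resolvent of a Brownian motion with drift supplies a particular solution that is bounded together with its first two derivatives. The bounded homogeneous solutions contribute $2K-1$ free constants. Continuity and \eqref{eq:dom} impose $2K-1$ linear conditions. It thus suffices to show that $g=0$ forces $f=0$.

If $g=0$, then $f$ vanishes at infinity. Suppose that it has a positive maximum at $z$. Then a one-sided derivative of $f$ vanishes at $z$. At $z=\ell_j$, this follows from \eqref{eq:dom} and $f'(\ell_j-)\ge0\ge f'(\ell_j+)$. On that side $f''=2\theta f/\sigma^2>0$ at $z$, which contradicts maximality. The same argument applies to $-f$, and the claim follows.

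For the solution $f$, the martingale property gives
\[
\E\Big[\int_0^\infty e^{-\theta u}g(Z(t+u))\,du\,\Big|\,\mathcal F_t\Big]=f(Z(t)).
\]
The function $f$ does not depend on the solution $Z$. By uniqueness of Laplace transforms and continuity of paths, the law of $(Z(t_1),\dots,Z(t_n))$ therefore determines that of $(Z(t_1),\dots,Z(t_n),Z(t_n+u))$, for $0=t_1<\dots<t_n$ and $u>0$. Induction completes the proof. \qed

\subsection{Proof of Proposition \ref{pro:stight}}

Fix $r$ for the moment. A workload $T$ drawn at a departure contributes at most $CT^2+T\iota$ to $\int_0^tR_s(u)\,du$. Here $\iota$ is the length within $[0,t]$ of the idle period, if any, that begins at this departure. The value of $\iota$ is determined before $T$ is drawn, and these lengths sum to at most $t$. Let $\tau<\infty$ be the time of the first departure. Stationarity and Lemma \ref{lem:mart}(i) give
\[
t\,\E[R_s(0)\wedge m]\le m\,\E[t\wedge\tau]+C(1+t).
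\]
Divide by $t$, let $t\to\infty$, and then let $m\to\infty$. This gives $\E[R_s(0)]\le C$. The same argument, without idle periods, bounds $\E[R_e(0)]$.

Next let $d_r=(c_K\rr\mu\rr-a_K\rr\lambda_K\rr)/r$, which tends to $\mu b_K>0$. If $\wh Q_K(t)>0$, apply \eqref{eq:dec} from the last up-crossing of $\ell_{K-1}\rr$, or from time $0$ if there is none. In all cases we obtain
\[
\wh Q_K(t)\le(\wh Q_K(0)-d_rt)^++\zeta,\qquad\zeta=r+2\sup_{u\le t}|\wh M_K(u)|+C\wh R^*(t).
\]
By Lemma \ref{lem:mart} and the first paragraph, $\limsup_{r\downarrow0}\E[\zeta]\le C\sqrt{1+t}$. Truncating at $m$ and using stationarity, we get
\[
\E\big[\wh Q_K(0)\wedge m-(\wh Q_K(0)-d_rt)^+\wedge m\big]\le\E[\zeta].
\]
The integrand lies in $[0,d_rt]$. Letting $m\to\infty$ gives $\E[\wh Q_K(0)\wedge d_rt]\le\E[\zeta]$. Hence
\[
\limsup_{r\downarrow0}\PP\big(\wh Q_K(0)\ge2\mu b_Kt\big)\le C\sqrt{1+t}/t .
\]
The right side vanishes as $t\to\infty$, and $L\le\ell_{K-1}\rr+Q_K$. This proves tightness. \qed

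\subsection{Proof of Theorem \ref{thm:stat}}\label{sec:final}

Tightness is given by Proposition \ref{pro:stight}. Take a subsequence along which $\nu\rr\Rightarrow\nu$. The same proposition shows that \eqref{eq:init} holds along it. Take a limit point as in Proposition \ref{pro:limit}. Then $Z(t)$ has law $\nu$ for every $t$, so $\nu$ has no atoms at $\ell_0,\dots,\ell_{K-1}$.

Let $g$ be smooth with compact support, and let $f'=g$. Apply It\^o's formula to $f(\ell_{i-1}+Z_i)$ on $[0,1]$, using \eqref{eq:Zi}, and take expectations. This gives
\begin{equation}\label{eq:BAR}
\frac{v_i}2\int_{(\ell_{i-1},\ell_i)}(g'-\beta_ig)\,d\nu+\E\big[g(\ell_{i-1})Y_{i-1}^+(1)-g(\ell_i)Y_i^-(1)\big]=0,
\end{equation}
where the term $g(\ell_i)Y_i^-(1)$ is absent for $i=K$. The variable in brackets is integrable, because all the other terms in It\^o's formula are.

First take $g$ supported in $(\ell_{i-1},\ell_i)$. Then \eqref{eq:BAR} says that $e^{\beta_iz}\nu(dz)$ has zero distributional derivative on this interval. Hence $\nu$ has a density $h=\sum_iA_ih_i$. Next take $g$ to be nonzero at only one endpoint. Since $(g'-\beta_ig)h=(gh)'$, we obtain
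\[
\E[Y_j^+(1)]=\tfrac12v_{j+1}h(\ell_j+),\qquad\E[Y_j^-(1)]=\tfrac12v_jh(\ell_j-).
\]

The monotonicity in Proposition \ref{pro:limit} now gives \eqref{eq:sign}. The probabilities of the levels converge because $\nu$ has no atoms. By stationarity and \eqref{eq:fluid},
\[
\alpha_e\rr=\sum_i\E[\ol N_{e,i}(1)]\to\mu\sum_ic_iA_i .
\]
This proves (i).

Under (3.f), taking expectations in \eqref{eq:Yratio} gives \eqref{eq:jump}. These are the detailed balance equations for $(A_i)$ in a birth and death chain on $\{1,\dots,K\}$. Its rate from $j$ to $j+1$ is $(1+q_j)v_jh_j(\ell_j-)$, and its rate from $j+1$ to $j$ is $(1-q_j)v_{j+1}h_{j+1}(\ell_j+)$. The chain has a single closed class unless $q_j=-1$ and $q_k=1$ for some $j<k$. This proves (ii).

For $K=2$, we have $v_2h(\ell_1+)=2\mu b_2A_2$ and $v_1h(\ell_1-)=2\mu b_2A_1/w$. Substitution in \eqref{eq:jump} gives (iii). \qed

\section{Concluding remarks}\label{sec:concl}

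\subsection{The source of the discrepancy}

The heuristic in \cite[Section 6.2]{M} guesses the frequency of upward moves at the threshold from the rates alone. It also treats a stay above the threshold as an ordinary busy period. In fact each such stay begins with a partly completed workload. By Proposition \ref{pro:kappa}(i), the heuristic gives the right answer at a regular threshold exactly when this residual has the same mean as a fresh workload. The error can be as large as possible: in Proposition \ref{pro:kappa}(iii), one of the two levels loses all its mass.

\subsection{Remaining cases}

Corollary \ref{cor}(iii) shows that the convergence in distribution in (3.f) cannot be replaced by convergence of finitely many moments. We have not determined how far the other two regularity conditions can be relaxed. For lattice limits with $\lambda_j\ne\lambda_{j+1}$, for instance, Theorem \ref{thm:stat}(i) applies, but the masses $A_i$ are not identified. For $K\ge3$, they are also not identified in the case excluded in Theorem \ref{thm:stat}(ii), although the process limit still holds there.

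\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:pi}}\label{app:pi}

An invariant pair was constructed in the proof of Lemma \ref{lem:lln}, before uniqueness was used. Let $(\pi_e,\pi_s)$ be any invariant pair. Iterating Lemma \ref{lem:over} and using Jensen's inequality, we get
\[
\int(x\wedge m)\,\pi_e(dx)\le\int\big((C+4^{-n}x)\wedge m\big)\,\pi_e(dx).
\]
Let $n\to\infty$ and then $m\to\infty$. This shows that $x_j^*<\infty$, and hence that $y_j^*<\infty$. Also $x_j^*>0$, because $G^+_{n^+}<0$.

Start the walks \eqref{eq:G} from $y\sim\pi_s$ and $x\sim\pi_e$. Then
\begin{equation}\label{eq:DG}
\Delta_j^\pm=\E\big[G_1^\pm-G^\pm_{n^\pm}\big].
\end{equation}
So $\Delta_j^\pm\ge0$, with strict inequality if and only if $\PP(n^\pm>1)>0$. Moreover $\Delta_j^+-\Delta_j^-=(\lambda_{j+1}-\lambda_j)x_j^*\ne0$.

It remains to prove uniqueness. Suppose that $\lambda_{j+1}>\lambda_j$. In the other case, exchange the roles of $(G^+,\pi_e)$ and $(G^-,\pi_s)$. Every invariant pair then has $\Delta_j^+>0$, and so $\PP(n^+>1)>0$. We claim that Lebesgue measure on some half-line $(z_0,\infty)$ is absolutely continuous with respect to
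\[
\Phi(\cdot)=\sum_{n\ge1}\PP(G_n^+\in\cdot\,,\ n<n^+).
\]

Let $S_n$ be the walk with the same steps, started at $0$. Its step law is spread out, so some convolution power of the step law restricted to a bounded set has a nonzero absolutely continuous part. The convolution square of that part has a density bounded below on an interval. Appending positive steps moves a subinterval into $(0,\infty)$. Thus there are $m$, $A$ and $0<\alpha<\alpha'$ such that the law of $S_m$ on the event $\{\min_{k\le m}S_k\ge-A\}$ dominates a positive multiple of Lebesgue measure on $(\alpha,\alpha')$.

From any height $z>A$, the walk can make $k$ such moves without being stopped. It then has a positive density on $(z+k\alpha,z+k\alpha')$, and these intervals cover a half-line. Since $\PP(n^+>1)>0$, the walk $G^+$ reaches a bounded subset of $(A,\infty)$ before $n^+$ with positive probability. This proves the claim.

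If there were two invariant pairs, then $P^-P^+$ would have two invariant laws. Normalizing the positive and negative parts of their difference would give mutually singular invariant laws $\pi_e$ and $\pi_e'$. Choose a Borel set $B$ with $\pi_e(B)=1$ and $\pi_e'(B)=0$. Let $p(z)$ be the probability that the walk, continued from height $z\ge0$, ends with a residual in $B$. By the Markov property, $p=1$ $\Phi$-almost everywhere and $p=0$ $\Phi'$-almost everywhere, where $\Phi$ and $\Phi'$ correspond to $\pi_e$ and $\pi_e'$. This contradicts the claim. \qed

\subsection{Proof of Proposition \ref{pro:kappa}}\label{app:kappa}

(i) By \eqref{eq:Delta}, $\Delta_j^+-\gamma\Delta_j^-=(1-\gamma)(\mu y_j^*-1)$, which gives the equivalence. Start $G^-$ from $x\sim\pi_e$, and write $G_n^-=\mu(u_n-T_s(n))$. The variable $T_s(n)$ is independent of the pair $(u_n,1(n^-\ge n))$, and $u_n>0$ on $\{n^-\ge n\}$. On this event, the walk stops at $n$ exactly when $T_s(n)\ge u_n$, and the residual is then $T_s(n)-u_n$. So $y_j^*$ is a mixture of the values $\E[T_s-u\mid T_s\ge u]$ over $u>0$. The remaining assertions follow.

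(ii) By lack of memory, $\pi_e$ is exponential with rate $\lambda_{j+1}$. Hence $\Delta_j^+-\Delta_j^-=1-1/\gamma$, and $\lambda_jx$ is exponential with rate $\gamma$. Thus $\PP(G_1^->0)=\psi(\gamma)$. Given this event, $G_1^-$ is again exponential with rate $\gamma$.

Let $\chi_1,\chi_2,\dots$ be the absolute values of the successive weak descending ladder heights of $G^-$. On $\{G_1^->0\}$, the difference $G_1^--G^-_{n^-}$ is the first partial sum of the $\chi_k$ to reach $G_1^-$. The number of its terms has conditional mean $\sum_{k\ge0}(\E[e^{-\gamma\chi_1}])^k$. By \eqref{eq:DG} and Wald's identity,
\[
\Delta_j^-=\frac{\psi(\gamma)\,\E[\chi_1]}{1-\E[e^{-\gamma\chi_1}]}.
\]

The law of $\chi_1$ is classical \cite[Chapter XII]{F}, and we recall its derivation. The strict ascending ladder heights are exponential with mean $1$, so their renewal measure is a unit mass at $0$ plus Lebesgue measure. By time reversal, this is also the expected occupation measure of the walk before its first weak descending ladder epoch. Its convolution with the law of $\lambda_jT_{e,j}$ is Lebesgue measure on $\R_+$. Hence $\chi_1$ has density $\PP(\mu T_s>u)$, $u>0$.

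It follows that $\E[\chi_1]=\sigma_j^2/2$ and $\E[e^{-\gamma\chi_1}]=(1-\psi(\gamma))/\gamma$. Substituting these into $\kappa_j=1+(1-1/\gamma)/\Delta_j^-$ gives \eqref{eq:MG1}.

(iii) We always have $\lambda_{j+1}x\le5/4$. If $\gamma\ge5/3$, then $\lambda_jx\le3/4$, so $n^-=1$ and $\Delta_j^-=0$.

Now let $\gamma<1/5$. The steps of $G^-$ are bounded by $1/2$, so $n^->1$ implies $\mu y\le1/2$. Since $\Delta_j^->0$, the set $B=\{y:\mu y\le1/2\}$ has positive $\pi_s$-measure. From $y\in B$ we get $n^+=1$ and $\lambda_{j+1}x\ge1/4$. Then $\lambda_jx>5/4$, so $n^->1$, and the next residual is again in $B$. Thus $B$ is absorbing, and $\pi_s(\cdot\mid B)$ is invariant. Uniqueness gives $\pi_s(B)=1$. Hence $n^+=1$ and $\Delta_j^+=0$. \qed

\subsection{Proof of Corollary \ref{cor}}\label{app:cor}

(i) By Theorem \ref{thm:stat}(i), the conditional distribution on level $i$ converges to the law with density $h_i$ whenever the mass of that level is bounded away from $0$. By \eqref{eq:sign}, every limit point has $A_1\ge w/(1+w)$ if $\lambda_1>\lambda_2$, and $A_2\ge1/(1+w)$ if $\lambda_1<\lambda_2$. This gives parts (i) and (iii) of \cite[Theorem 3.1]{M}.

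If $\lambda_1=\lambda_2$, then (3.f) is void and $\kappa_1=1=c_2/c_1$. Suppose that $\lambda_1\ne\lambda_2$ and that the limiting workload is exponential. Every subsequence has a further one along which both inter-arrival distributions converge. Along it the threshold is regular, and $\kappa_1=c_2/c_1$ by Proposition \ref{pro:kappa}(i). In both cases, Theorem \ref{thm:stat} gives the limits of $\nu\rr$ and $\alpha_e\rr$ stated in part (ii) of \cite[Theorem 3.1]{M}.

(ii) Sufficiency is contained in (i). For necessity, take exponential inter-arrival times. The threshold is then regular for every $\gamma\ne1$.

A stationary distribution exists in this case, and so also in Remark \ref{rem:ex}. To see this, record at each departure the queue length and the level in which the running arrival clock was drawn. This is a countable Markov chain with one closed class. Outside a finite set, its queue length has constant negative drift. By Foster's criterion, the queue is regenerative with finite mean cycle length.

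By \eqref{eq:A1} and \eqref{eq:MG1}, the conjectured limit is correct only if
\[
2(\gamma-1+\psi(\gamma))=\sigma_1^2\gamma^2\psi(\gamma).
\]
Suppose that this holds for all $\gamma\ne1$. Letting $\gamma\to1$ gives $\sigma_1^2=2$. Then $\psi(\gamma)=1/(1+\gamma)$, so $T_s$ is exponential.

(iii) Let $p$ be the component of $e^{-2u}$ in $L^2[0,2]$ that is orthogonal to the polynomials of degree at most $m$. It is bounded and nonzero. For small $\epsilon>0$, the functions $1/2$ and $1/2+\epsilon p$ are probability densities on $[0,2]$. They have the same first $m$ moments, mean $1$, and different values of $\psi(2)$. By \eqref{eq:MG1} and \eqref{eq:A1}, they give different values of $A_1$. In the example of Remark \ref{rem:ex}, use the first workload density for even $n$ and the second for odd $n$. \qed

\end{document}
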